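# Determinantal loci in the Hilbert scheme: dimension, smoothness, and three exceptional surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study schemes in $\mathbb P^n$ defined by the minors of any fixed size of a homogeneous matrix, under a mild positivity condition on the degrees. We compute the dimension of their locus in the Hilbert scheme whenever the schemes have positive dimension. In dimension at least two, the closure of this locus is a generically smooth component, with exactly three exceptions. This proves two conjectures of Kleppe and Miró-Roig and goes beyond their conjectured range.

## 1. Introduction

Let $\mathbf k$ be algebraically closed of characteristic zero, $R=\mathbf k[x_0,\dots,x_n]$ and $\mathfrak m=(x_0,\dots,x_n)$. Fix integers
$$1\le s<p\le q,\qquad r=p-s,\qquad c=r(q-s).$$
Throughout we assume $2\le c\le n-1$. Thus hypersurfaces are excluded, and $q-s\ge2$.

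Fix $a_1\le\dots\le a_q$ and $b_1\le\dots\le b_p$. Let $\mathbb V$ be the space of $p\times q$ matrices $\varphi$ with $\varphi_{ij}\in R_{a_j-b_i}$. Writing $I_u$ for the ideal of $u\times u$ minors, put
$$I=I_{s+1}(\varphi),\qquad J=I_s(\varphi),\qquad A=R/I,\qquad X=\operatorname{Proj}A.$$
Over the open set $\mathbb V^\circ$ where $\operatorname{ht}I=c$, the Hilbert function of $A$ is constant. We obtain a morphism $h:\mathbb V^\circ\to\operatorname{Hilb}(\mathbb P^n)$, whose image we call $W$. If $h$ is smooth at $\varphi$, then every infinitesimal embedded deformation of $X$ comes from deforming $\varphi$.

For square matrices we write $t=p=q$ and $d=\sum a_j-\sum b_i$. We set $\binom{v+n}{n}=0$ for $v<0$.

### Previous results

For maximal minors ($r=1$), work of Ellingsrud [E], Faenzi–Fania [FF], Kleppe [K] and others settles the picture when $\dim X\ge2$. See [KM2, §3] for a survey.

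For submaximal minors of square matrices ($r=2$, $n\ge5$), Kleppe and Miró-Roig [KM1, Theorem 4.6] computed $\dim W$ and proved that $\overline W$ is a generically smooth component. They assumed $a_i\ge b_{i+3}$ (and $a_1\ge b_3$ if $t=3$), together with
$$a_t>a_{t-1}+a_{t-2}-b_1. \tag{1}$$
This excludes, for example, every matrix whose entries all have the same degree.

The strongest results I know for arbitrary minors are in their monograph [KM2]. Assume $a_1>b_p$, and assume $\dim X\ge2$ if $p\ne q$ and $\dim X\ge3$ if $p=q$. They make the following conjectures (see [KM2, §§1, 6, 7]).

**Component conjecture.** $\overline W$ is a generically smooth component of the Hilbert scheme.

**Dimension conjecture.** If
$$a_q-b_1<\sum_{i=1}^{s+1}(a_i-b_{r+i-1}), \tag{2}$$
then $\dim W$ equals
$$\sum_{i,j}\binom{a_j-b_i+n}{n}-\sum_{i,j}\binom{a_j-a_i+n}{n}-\sum_{i,j}\binom{b_j-b_i+n}{n}+1. \tag{3}$$

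For $r\ge2$ they prove cases of these conjectures under additional numerical conditions or cohomological vanishing hypotheses.

### New results

Our positivity condition, which is weaker than $a_1>b_p$, is
$$a_j>b_{\min(j+r,\,p)}\quad\text{for all }j. \tag{H}$$
Define
$$\mathcal K(u,v)=\sum_{\substack{\Sigma\subset\{1,\dots,p\}\\|\Sigma|=r}}\Big(\sum_{i\in\Sigma}v_i\Big)\Big(\sum_{j=1}^q u_j^{-1}-\sum_{l\notin\Sigma}v_l^{-1}\Big)\prod_{i\in\Sigma}\frac{\prod_{j=1}^q(1-u_j/v_i)}{\prod_{l\notin\Sigma}(1-v_l/v_i)}.$$
By Proposition 3 below, this is a Laurent polynomial. Substitute $u_j=z^{a_j}$ and $v_i=z^{b_i}$ in it, write the result as $\sum_m\kappa_mz^m$, and put
$$\Delta=\sum_m\kappa_m\binom{n-m}{n}.$$

**Theorem 1.** *Assume (H), and let $\varphi$ be general.*

**(a)** *We have $\dim W=\Delta$, except for linear $3\times3$ matrices with $n=5$, where $\dim W=\Delta-1=36$. If $a_1>b_p$ and (2) holds, then $\Delta$ equals (3).*

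**(b)** *Suppose that $\dim X\ge2$ or that $q=p+1$. Then the Hilbert scheme is smooth at $X$. Moreover, $h$ is smooth at $\varphi$ and $\overline W$ is an irreducible component, with exactly the following three exceptions, up to transposition. All three are surfaces.*

| Matrix | Size of minors | $n$ | Codimension of $W$ in its component |
|---|---|---|---|
| $3\times3$, columns of degrees $1,1,2$ | 2 | 6 | 1 |
| $4\times4$, linear | 3 | 6 | 7 |
| $4\times4$, linear | 2 | 11 | 1 |

**(c)** *Suppose that $p=q$ and $\dim X=1$. Let $S=\mathbf k[x_{ij}]$ act on $R$ by $x_{ij}\mapsto\varphi_{ij}$, and let $\mathfrak J=I_s(x_{ij})$. Then*
$$h^0(\mathcal N_X)-\dim W=\dim\operatorname{Tor}_1^S(S/\mathfrak J,R)_{rd-n-1}.$$
*Thus $\overline W$ is a generically smooth component if and only if this number is zero. For $r=2$ the number is at most*
$$\sum_{i=1}^t\ \sum_{j<l<t}\binom{a_j+a_l-a_t-b_i+5}{5}. \tag{4}$$

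There is also a result for matrices that are not general. Put
$$\varepsilon=2\ \text{ if } q=p,\qquad \varepsilon=0\ \text{ if } q=p+1,\qquad \varepsilon=1\ \text{ if } q\ge p+2.$$

**Theorem 2.** *Let the degrees be arbitrary, and let $\varphi\in\mathbb V^\circ$ satisfy $\operatorname{ht}J\ge c+\varepsilon+2$. Then $h$ is smooth at $\varphi$, the Hilbert scheme is smooth of dimension $\Delta$ at $X$, and $\operatorname{depth}\operatorname{Hom}_R(I,A)\ge\dim A-\varepsilon$.*

Theorem 1 proves both conjectures. Its statements on curves, and on surfaces defined by square matrices, lie outside their range.

In the setting of [KM1], condition (1) is removed for $n\ge7$, and it is removed for $n=6$ with exactly two exceptions. For $n=5$ the dimension is computed without (1), and the component question receives a necessary and sufficient criterion. Since (4) vanishes under (1), the component theorem of [KM1] is recovered for curves too. I do not obtain a purely numerical classification of the curves for which $\overline W$ is a component.

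*Remark.* Allowing equality in (H), as [KM1] does, adds nothing. If $a_j=b_i$, a general matrix has a unit entry. Cancelling it deletes $a_j$ and $b_i$ and preserves $r$ and $\overline W$. The weak form of (H) says that if $l\ge1$ of the $a_j$ are at most $v$, then at least $\min(l+r,p)$ of the $b_i$ are at most $v$. This survives cancellation, and so does (1). One ends with (H) or with the trivial case $s=0$ of complete intersections.

## 2. The generic normal module

Let $F,G$ be vector spaces of dimensions $q,p$. Let $S=\operatorname{Sym}(F\otimes G^*)=\mathbf k[x_{ij}]$, with generic matrix $x$. Put
$$\mathfrak I=I_{s+1}(x),\quad \mathfrak J=I_s(x),\quad B=S/\mathfrak I,\quad N=\operatorname{Hom}_S(\mathfrak I,B),\quad\omega=\operatorname{Ext}_S^c(B,S).$$

We use the following standard facts, valid over any field [BV, BH]. The ring $B$ is a normal Cohen–Macaulay domain of codimension $c$, smooth off $V(\mathfrak J)$. Its free resolution stays exact under any specialization that preserves the grade of the ideal. If $p=q$, then $B$ is Gorenstein, and the last term of its minimal resolution has the multidegree of $(\det x)^r$.

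**Proposition 3.**

1. *The Jacobian map identifies $N$ with the cokernel of*
$$(\operatorname{End}F\oplus\operatorname{End}G)\otimes B\to\operatorname{Hom}(F,G)\otimes B,\qquad(\alpha,\beta)\mapsto\beta x-x\alpha.$$
2. *$\operatorname{pd}_SN\le c+\varepsilon$.*
3. *If $p=q$, then $\operatorname{Ext}^1_B(N,B)=0$, and $\operatorname{Ext}^2_B(N,B)\cong S/\mathfrak J$ equivariantly for $GL(F)\times GL(G)$.*
4. *If $u_j,v_i$ are the torus weights of $F,G$, then the multigraded Hilbert series of $N$ is $\mathcal K(u,v)/\prod_{i,j}(1-u_j/v_i)$.*

The surjectivity of the Jacobian map is the classical rigidity of $B$. Depth bounds for $N$ also follow from the study of derivations in [BV, Ch. 15]. We give an independent proof by the Kempf–Lascoux–Weyman method [W], which also yields the finer statement (3) of the proposition.

*Proof.* On $\mathbb G=\operatorname{Gr}(s,G)$, let $0\to\mathcal R\to G\otimes\mathcal O\to\mathcal Q\to0$ be the tautological sequence. Let $Z$ be the total space of $\mathcal Hom(F,\mathcal R)$, with tautological map $\psi:F\otimes\mathcal O_Z\to\mathcal R$. The proper map $\pi:Z\to\operatorname{Spec}B$ identifies the open set $Z^\circ$ where $\psi$ is onto with the locus of matrices of rank $s$. The complement has codimension $q-s+1\ge3$ in $Z$, and its image has codimension at least two in $\operatorname{Spec}B$.

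Define $\mathcal C$ on $Z$ by
$$0\to\mathcal R^*\otimes\mathcal Q\xrightarrow{\psi^*\otimes1}F^*\otimes\mathcal Q\to\mathcal C\to0.$$
On $Z^\circ$ it is the normal bundle $\mathcal Hom(\ker x,\operatorname{coker}x)$. It has projective dimension at most one, hence depth at least two along $Z\setminus Z^\circ$. Since $N$ is reflexive, $H^0(Z,\mathcal C)=H^0(Z^\circ,\mathcal C)=N$.

Cohomology on $Z$ of a bundle pulled back from $\mathbb G$ is computed on $\mathbb G$ after tensoring with
$$\mathcal S=\operatorname{Sym}(F\otimes\mathcal R^*)=\bigoplus_{\ell(\lambda)\le s}\mathcal S_\lambda,\qquad\mathcal S_\lambda=S_\lambda F\otimes S_\lambda\mathcal R^*.$$
We need three cases of Bott's theorem [W, Ch. 4] for the bundle $S_\alpha\mathcal R^*\otimes S_\beta\mathcal Q^*$.

- If $\alpha_s\ge\beta_1-1$, it has no higher cohomology.
- If $\alpha_s<\beta_1$, it has no sections.
- If $\alpha=(\lambda_1,\dots,\lambda_{s-1},-1)$ with $\lambda$ a partition, and $\beta=(1,0,\dots,0)$, its only cohomology is $H^1=S_\lambda G^*$.

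We also need the formula
$$\operatorname{coker}(\psi:F\otimes\mathcal S\to\mathcal R\otimes\mathcal S)=\bigoplus_{\ell(\lambda)<s}S_\lambda F\otimes S_{(\lambda_1,\dots,\lambda_{s-1},-1)}\mathcal R^*. \tag{5}$$
By Pieri's rule, the target of $\psi$ is the multiplicity-free sum of the $S_\lambda F\otimes S_\mu\mathcal R^*$, where the dominant weight $\mu$ is obtained by lowering one entry of $\lambda$ by one. Summands with $\mu_s=-1$ do not occur in the source. If $\mu$ is a partition, the component $F\otimes\mathcal S_\mu\to\mathcal R\otimes\mathcal S_\lambda$ is adjoint to multiplication $\mathcal S_{(1)}\otimes\mathcal S_\mu\to\mathcal S_\lambda$. This is nonzero, because $\mathcal S_\mu$ generates the ideal $\bigoplus_{\lambda\supseteq\mu}\mathcal S_\lambda$ [DEP]. This proves (5).

The map in (5) comes from a map of representations of $GL(F)\times GL_s$, so its kernel and image are direct summands. Hence forming its cokernel commutes with tensoring by a bundle on $\mathbb G$ and taking sections.

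*Parts 1 and 4.* By Bott's theorem, $\mathcal R$, $\mathcal Q$, $\mathcal R^*\otimes\mathcal Q$ and $\mathcal Q^*\otimes\mathcal Q$ have no higher cohomology on $Z$. With $U=H^0(Z,\mathcal Q)$ and $T=H^0(Z,\mathcal R^*\otimes\mathcal Q)$, we get an exact sequence
$$0\to T\to F^*\otimes U\to N\to0 \tag{6}$$
and surjections $G\otimes B\to U$ and $G^*\otimes U\to T$. By (5), the map $F\otimes B\to H^0(Z,\mathcal R)$ is onto. So $U=\operatorname{coker}(x\otimes B)$, and part 1 follows.

The Koszul complex $\bigwedge^\bullet(F\otimes\mathcal Q^*)$ resolves $\mathcal O_Z$ on $\mathbb G\times\operatorname{Spec}S$. The numerator of the Hilbert series of $N$ is therefore the equivariant Euler characteristic
$$\chi\Big(\mathbb G,\ \mathcal Q\otimes(F^*-\mathcal R^*)\otimes\sum_i(-1)^i\textstyle\bigwedge^i(F\otimes\mathcal Q^*)\Big).$$
The torus fixed-point formula evaluates this as $\mathcal K$.

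*Parts 2 and 3.* Up to a character, $\omega_Z=(\det\mathcal R^*)^{q-p}$. Duality for $\pi$ gives
$$\operatorname{Ext}^i_B(U,\omega)=H^i(Z,\mathcal Q^*\otimes\omega_Z),\qquad\operatorname{Ext}^i_B(T,\omega)=H^i(Z,\mathcal R\otimes\mathcal Q^*\otimes\omega_Z).$$
The first group vanishes for $i>0$. By (6), $\operatorname{Ext}^1_B(N,\omega)$ is then the space of sections of (5) tensored with $\mathcal Q^*\otimes(\det\mathcal R^*)^{q-p}$. Here $\alpha_s=q-p-1$ and $\beta_1=1$, so this space is zero for $q-p\le1$.

For $i\ge1$ we have $\operatorname{Ext}^{i+1}_B(N,\omega)=\operatorname{Ext}^i_B(T,\omega)$. By Bott's theorem this vanishes unless $q=p$ and $i=1$. Since $\operatorname{Ext}^{c+i}_S(N,S)=\operatorname{Ext}^i_B(N,\omega)$, part 2 follows.

Now let $p=q$. Then $\omega_Z=\pi^*\omega$ and $\omega$ is free, so
$$\operatorname{Ext}^2_B(N,B)=H^1(Z,\mathcal R\otimes\mathcal Q^*)=\bigoplus_{\ell(\lambda)<s}S_\lambda F\otimes S_\lambda G^*.$$
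This module has the Hilbert series of $S/\mathfrak J$. Its degree-zero part is spanned by the invariant hyperplane class $\xi\in H^1(\mathbb G,\Omega_{\mathbb G})$.

The fibre of $\pi$ over a matrix of rank $s-1$ is a linear $\mathbb P^r\subset\mathbb G$. The class $\xi$ restricts nontrivially to it, since its image in $H^1(\Omega_{\mathbb P^r})$ is nonzero. A function annihilating $\xi$ therefore vanishes at every matrix of rank $s-1$, and so lies in $\mathfrak J$. Thus $S\xi$ surjects onto $S/\mathfrak J$. Comparing Hilbert series shows that $S\xi$ is the whole module and is isomorphic to $S/\mathfrak J$. ∎

## 3. Specialization

For $\varphi\in\mathbb V^\circ$, grade $S$ by $\deg x_{ij}=a_j-b_i$, and put $\overline N=N\otimes_SR$. Let $C_\bullet$ be the minimal multigraded resolution of $N$.

**Proposition 4.** *Suppose $\operatorname{ht}J\ge c+2$. Then $C_\bullet\otimes R$ resolves $\overline N$. Consequently $\dim\overline N_0=\Delta$ and $\operatorname{depth}_J\overline N\ge\operatorname{ht}J-c-\varepsilon$. There is an exact sequence*
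$$0\to H^0_J(\overline N)\to\overline N\xrightarrow{\rho}\operatorname{Hom}_R(I,A)\to H^1_J(\overline N)\to0, \tag{7}$$
*and $dh_\varphi$ is the composite of a surjection $\mathbb V\to\overline N_0$ with $\rho_0$.*

*Proof.* We have $\operatorname{Tor}^S_i(B,R)=0$ for $i>0$. Off $V(\mathfrak J)$, the $B$-modules $\mathfrak I/\mathfrak I^2$ and $N$ are locally free. Hence $C_\bullet\otimes R$ is acyclic off $V(J)$. Its length is at most $c+\varepsilon\le\operatorname{ht}J$, so it is acyclic by the Peskine–Szpiro acyclicity lemma. The statements on dimension and depth follow from Proposition 3.

Since $I=\mathfrak I\otimes_SR$, there is a natural map $\rho$, and it is an isomorphism off $V(J)$. Its target has $J$-depth at least two, because $A$ does. The target is therefore the module of sections of $\overline N$ off $V(J)$, which gives (7).

Finally, $\operatorname{depth}A\ge2$ gives $H^0(\mathcal N_X)=\operatorname{Hom}_R(I,A)_0$. The map $dh_\varphi$ differentiates the minors, so the last assertion follows from Proposition 3(1). ∎

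*Proof of Theorem 2.* Here $\operatorname{depth}_J\overline N\ge2$, so $\rho$ is an isomorphism. This gives the depth bound. It also shows that $dh_\varphi$ surjects onto the tangent space of the Hilbert scheme, and that this space has dimension $\Delta$.

Embed the Hilbert scheme, locally at $X$, in a smooth variety with the same tangent space. The map from $\mathbb V^\circ$ to that variety is smooth at $\varphi$ and factors through the Hilbert scheme. So the Hilbert scheme coincides with that variety near $X$. ∎

Call the set of positions $(i,j)$ with $i\le j+r$ the *band*. Condition (H) says that the entries in the band have positive degree.

**Lemma 5.** *Let $s\le u\le p$. Over any field, the variables outside the band form a regular sequence on $S/I_u(x)$. Under (H), a general $\varphi$ satisfies*
$$\operatorname{ht}I_u(\varphi)=\min\{n+1,\ (p-u+1)(q-u+1)\}.$$

*Proof.* The $u$-minors are a Gröbner basis whose initial terms are their diagonal products [S]. The $l$-th factor $x_{ij}$ of such a product has $j\ge l$ and $i\le p-u+l\le r+l$, so it lies in the band. Killing any set of variables outside the band therefore lowers the dimension by their number. The first assertion follows because the ring is Cohen–Macaulay.

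Evaluation at a nonzero point of $\mathbf k^{n+1}$ maps $\mathbb V$ onto a coordinate space of matrices that includes the band. In that space the rank locus has the expected codimension. A dimension count on the incidence variety gives the lower bound for the height. All $u$-minors have positive degree, so the ideal is proper, and the usual upper bound applies. ∎

Assume from now on that (H) holds and that $\varphi$ is general. Lemma 5 gives
$$\operatorname{ht}J-c\ge\min\{\dim X+1,\ 4\}. \tag{8}$$
In characteristic zero, $\dim W$ is the rank of $dh_\varphi$. Hence Proposition 4 gives
$$\dim W=\Delta-\dim H^0_J(\overline N)_0,\qquad h^0(\mathcal N_X)-\dim W=\dim H^1_J(\overline N)_0. \tag{9}$$

**Proposition 6.** *Let $p=q$ and $m=\dim X\in\{1,2\}$, and put $\nu=rd-n-1$. Then $J$ is $\mathfrak m$-primary, and*
$$\big(H^{m-1}_{\mathfrak m}(\overline N)_0\big)^*\cong(R/J)_\nu,\qquad\big(H^m_{\mathfrak m}(\overline N)_0\big)^*\cong\operatorname{Tor}_1^S(S/\mathfrak J,R)_\nu.$$

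*Proof.* The first claim follows from (8). Since $\omega=B(rd)$, Proposition 3 shows that
$$C_c^*\to C_{c+1}^*\to C_{c+2}^*\to(S/\mathfrak J)(rd)\to0$$
is exact. Tensoring with $R$ gives
$$\operatorname{Ext}_R^{c+2}(\overline N,R)=(R/J)(rd),\qquad\operatorname{Ext}_R^{c+1}(\overline N,R)=\operatorname{Tor}^S_1(S/\mathfrak J,R)(rd).$$
Now apply local duality, with $n=c+m$. ∎

## 4. A vanishing theorem for $R/J$

**Proposition 7.** *Let $p=q$ and $n+1<(r+1)^2$, and assume (H). For general $\varphi$,*
$$(R/J)_j=0\quad\text{whenever}\quad 2j>(r+1)(d-r-1).$$

We use the following Lefschetz property in characteristic two. The method originates with Papadakis and Petrotou [PP]. The property is known for $F$-pure Gorenstein rings; see [AKOPP] and [NG, Theorem B]. We include a short proof of the form we need.

**Lemma 8.** *Let $Q$ be a standard graded, Gorenstein, $F$-pure quotient of $\mathbb F_2[y_1,\dots,y_M]$, of dimension $D$, with $\omega_Q=Q(\alpha)$. Put $\sigma=D+\alpha$. Let $\mathbb L=\mathbb F_2(c_{il})$, where the $c_{il}$ are indeterminates, and let $\ell_i=\sum_lc_{il}y_l$ for $0\le i\le D$. Then $Q_{\mathbb L}/(\ell_0,\dots,\ell_D)$ vanishes in all degrees $j>\sigma/2$.*

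*Proof.* The Frobenius trace on $\omega_Q$ gives an additive map $\Phi:Q\to Q$ with $\Phi(u^2v)=u\Phi(v)$. It sends $Q_{2j-\alpha}$ to $Q_j$ and kills the degrees of the other parity. By duality, a Frobenius splitting has the form $\Phi(w\,\cdot\,)$. So $\Phi$ is onto, and $\Phi(Q_{2j-\alpha})=Q_j$.

The ring $\overline Q=Q_{\mathbb L}/(\ell_1,\dots,\ell_D)$ is Artinian Gorenstein with socle degree $\sigma$. Suppose that $u\in(Q_{\mathbb L})_{\sigma-j}$ satisfies $\ell_0u\in(\ell_1,\dots,\ell_D)$. Then
$$u^2v\,\ell_0\ell_1\cdots\ell_D\in(\ell_1^2,\dots,\ell_D^2)\quad\text{for all }v\in Q. \tag{10}$$

The squarefree monomials in the $c_{il}$ form a basis of $\mathbb L$ over $\mathbb L^2$. Given $l_0,\dots,l_D$, let $\phi:\mathbb L\to\mathbb L$ take the square root of the coefficient of $c_{0l_0}\cdots c_{Dl_D}$. The additive map $\Theta=\phi\otimes\Phi$ on $Q_{\mathbb L}$ satisfies $\Theta(f^2g)=f\Theta(g)$. Applying it to (10) gives
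$$u\,\Phi(v\,y_{l_0}\cdots y_{l_D})\in(\ell_1,\dots,\ell_D).$$

Since $2j-\alpha\ge D+1$, elements of the form $vy_{l_0}\cdots y_{l_D}$ span $Q_{2j-\alpha}$. Hence $u\overline Q_j=0$, and Gorenstein duality forces $u=0$ in $\overline Q$. So $\ell_0$ is injective on $\overline Q_{\sigma-j}$. Dually, $\ell_0:\overline Q_{j-1}\to\overline Q_j$ is onto. ∎

*Proof of Proposition 7.* Let $S_0$ be the polynomial ring over $\mathbb F_2$ in the band variables. Let $\mathfrak a\subset S_0$ be the ideal of $s$-minors of the generic band matrix.

We first show that $S_0/\mathfrak a$ is $F$-pure. We may work over $\overline{\mathbb F}_2$. Taking the lower left block is a smooth surjection $GL_{2t}\to\operatorname{Mat}_{t\times t}$. The scheme $\operatorname{Spec}S_0/\mathfrak a$ is the scheme-theoretic intersection of the locus of rank less than $s$ with loci on which a lower left rectangle vanishes. The preimage of each of these loci in $GL_{2t}$ is reduced, and is stable under left and right multiplication by invertible upper triangular matrices. It is therefore the preimage of a union of Schubert varieties in the flag variety.

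Schubert varieties are simultaneously compatibly Frobenius split, as are their unions and scheme-theoretic intersections [BK, 2.2.5 and 1.2.1]. The projection from $GL_{2t}$ to the flag variety is locally trivial with smooth fibre. So the preimage of $\operatorname{Spec}S_0/\mathfrak a$ is $F$-pure. Since $F$-purity descends along faithfully flat maps, $S_0/\mathfrak a$ is $F$-pure.

By Fedder's criterion [F], this means that $\mathfrak a^{[2]}:\mathfrak a$ contains a polynomial with a squarefree term. Now substitute
$$x_{ij}\mapsto\prod_{l=1}^{a_j-b_i}y_{ijl}\qquad(i\le j+r),$$
where the $y_{ijl}$ are distinct variables of degree one. This substitution is flat, keeps distinct monomials distinct, and preserves squarefreeness. So $Q=\mathbb F_2[y]/\mathfrak a\,\mathbb F_2[y]$ is $F$-pure, again by Fedder's criterion.

By Lemma 5 and flatness, the resolution of the generic ideal of $s$-minors specializes to a resolution of $Q$. Thus $Q$ is Gorenstein of codimension $(r+1)^2$, with last shift $(r+1)d$. It follows that $\sigma=(r+1)(d-r-1)$.

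Lemma 8 now produces a matrix over $\mathbb L$, with the prescribed degrees and in $(r+1)^2-1$ variables, whose ideal of $s$-minors contains all forms of degree $j$. Setting variables equal to zero gives such a matrix in $n+1$ variables.

The condition $J_j=R_j$ is the nonvanishing of some maximal minor of a matrix whose entries are integer polynomials in the coefficients of $\varphi$. One such minor is nonzero modulo 2. It is therefore a nonzero polynomial in characteristic zero. ∎

## 5. Determinants of degree five

Proposition 7 misses one vanishing that we need.

**Lemma 9.** *Let $p=q$, $r=2$, $n=6$ and $d=5$, and suppose that all entries have positive degree. Then $(R/J)_3=0$ for general $\varphi$.*

*Proof.* By semicontinuity, one example for each degree matrix suffices. We have $3\le t\le5$, and we list the degree matrices up to transposition.

**The case $t=3$.** Here $J$ is generated by the entries, and there are three possibilities.

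- Six linear forms and three cubics. Modulo the linear forms one variable remains, and the claim is clear.
- Three linear forms and six quadrics. In the four remaining variables take $(x,y)^2+(z,w)^2$.
- Four linear forms, four quadrics and a cubic. In the three remaining variables take $(x,y)^2+(z^2)$.

**The case $t=4$.** Here $\varphi=(\varphi'\,|\,g)$, where $\varphi'$ is a general linear $4\times3$ matrix and $g$ is a column of quadrics. The ideal $I_2(\varphi')$ defines a general linear section $\Gamma$ of $\mathbb P^3\times\mathbb P^2$. It consists of ten points in linearly general position in $\mathbb P^6$, with Hilbert function $1,7,10,10,\dots$.

Let $V\subset R_1$ be the six-dimensional span of the entries in the last two rows of $\varphi'$. At the common zero of $V$, the matrix $\varphi'$ has rank two, so that point is not in $\Gamma$. Hence any $m\ge1$ points of $\Gamma$ impose at least $\max\{1,\min(m,7)-1\}\ge m/2$ conditions on $V$.

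The Rado–Horn theorem says that a finite family of vectors splits into two independent families if every subfamily of size $m$ has rank at least $m/2$. So $\Gamma=\Gamma_1\sqcup\Gamma_2$, where each part imposes independent conditions on $V$. Choose quadrics $g_i$ whose restrictions to $\Gamma$ have support exactly $\Gamma_i$, and set $g=(g_1,g_2,0,0)^T$. Then $J$ contains $I_2(\varphi')$, $g_1V$ and $g_2V$, and hence all cubics.

**The case $t=5$.** Here $\varphi$ is linear. Work in the exterior algebra on $e_i,f_i$ ($i\in\mathbb Z/5$), and identify a scalar matrix $(m_{ij})$ with $\sum m_{ij}e_if_j$. If $\varphi=\sum_{l=0}^6x_l\theta_l$, the coefficients of $\varphi^3$ are the $3$-minors of $\varphi$, multiplied by $\pm6$. So the minors span $R_3$ exactly when the 84 cubic monomials in $\theta_0,\dots,\theta_6$ are linearly independent.

Put
$$\eta_i=e_if_i,\qquad\zeta_i=e_{i+1}f_{i+3}+e_{i+4}f_{i+2},\qquad y=\sum_ie_if_{i+1},\qquad z=\sum_ie_{i+1}f_i.$$
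Take $\theta_i=\eta_i+w\zeta_i$ for $0\le i\le4$, together with $\theta_5=y$ and $\theta_6=z$. Since $\eta_i^2=0$, the lowest-order terms in $w$ of the 84 monomials are, up to nonzero scalars:

- the ten products $\eta_i\eta_j\eta_k$;
- the four cubic monomials in $y,z$;
- the five translates under $\mathbb Z/5$ of each of the other fourteen products in the table below.

It suffices to prove that these are independent. We work modulo the ten basis elements $\eta_i\eta_j\eta_k$. The other basis elements $e_Kf_L$, with $|K|=|L|=3$, fall into free translation orbits, which we name by representatives:

- $P_{kl}$ has $K=\{0,1,k\}$ and $L=\{0,1,l\}$;
- $Q_{kl}$ has $K=\{0,2,k\}$ and $L=\{0,2,l\}$;
- $T_{kl}$ has $K=\{0,k,l\}$ and $K\cap L=\{0\}$.

Direct multiplication shows that exactly the following orbits occur.

| Product | Orbits | Product | Orbits |
|---|---|---|---|
| $y^2z$ | $T_{34},P_{23},P_{34}$ | $yz^2$ | $T_{12},P_{32},P_{43}$ |
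| $\eta_0\eta_1y$ | $P_{34},P_{23}$ | $\eta_0\eta_1z$ | $P_{32},P_{43}$ |
| $\eta_0\zeta_0z$ | $P_{23},Q_{34},Q_{41}$ | $\eta_0\zeta_0y$ | $P_{43},Q_{43},Q_{31}$ |
| $\eta_0y^2$ | $Q_{41},Q_{13},T_{13}$ | $\eta_0z^2$ | $Q_{31},Q_{14},T_{24}$ |
| $z^3$ | $T_{13},P_{24}$ | $y^3$ | $T_{24},P_{42}$ |
| $\eta_0\eta_2y$ | $Q_{34}$ | $\eta_0\eta_2z$ | $Q_{43}$ |
| $\eta_0\eta_1\zeta_0$ | $P_{42}$ | $\eta_0\eta_4\zeta_0$ | $P_{24}$ |
| $\eta_0\eta_2\zeta_0$ | $Q_{13}$ | $\eta_0\eta_3\zeta_0$ | $Q_{14}$ |
| $\eta_0yz$ | $T_{23},T_{14}$ | $\eta_0\zeta_0^2$ | $T_{14}$ |

Each product containing $\eta_0$ has exactly one term in each of its listed orbits. Read the table row by row, from left to right. The first orbit listed for a product occurs in no later product. In any linear relation the coefficients therefore vanish successively. ∎

## 6. Proof of Theorem 1

### Part (a)

By (8) and Proposition 4, $H^0_J(\overline N)=0$ unless $p=q$ and $\dim X=1$. In that case $n+1=r^2+2$, and (9) and Proposition 6 give
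$$\dim W=\Delta-\dim(R/J)_{rd-r^2-2}.$$
By Proposition 7, the last term is zero if $(r-1)(d-r+1)>2$. Since $r\ge2$ and $d\ge t\ge r+1$, this inequality fails only for $r=2$ and $d=t=3$. The matrix is then linear, and the last term is $\dim(R/J)_0=1$.

Now suppose that $a_1>b_p$ and that (2) holds. Condition (2) says that every entry has smaller degree than every generator of $I$. Put $\mathbf F=\bigoplus R(-a_j)$ and $\mathbf G=\bigoplus R(-b_i)$. By Proposition 3(1), $\overline N_0$ is the cokernel of
$$\operatorname{End}(\mathbf F)_0\oplus\operatorname{End}(\mathbf G)_0\to\mathbb V,\qquad(\alpha,\beta)\mapsto\beta\varphi-\varphi\alpha.$$
To obtain (3), we show that the kernel consists of the scalars.

The graded ring $R/I_p(\varphi)$ is Cohen–Macaulay. It is regular in codimension one by Bertini's theorem and Lemma 5, so it is a normal domain. The Buchsbaum–Rim resolution shows that $\operatorname{coker}\varphi$ is a maximal Cohen–Macaulay module of rank one over it, and that $\ker\varphi\subset I_p(\varphi)\mathbf F$. In particular, the degree-zero endomorphisms of $\operatorname{coker}\varphi$ are scalars.

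Let $\beta\varphi=\varphi\alpha$. After subtracting a scalar, $\beta$ induces zero on $\operatorname{coker}\varphi$, so it factors through $\varphi$. Since $\operatorname{Hom}(\mathbf G,\mathbf F)_0=0$, we get $\beta=0$. Then $\varphi\alpha=0$, so the entries of $\alpha$ lie in $I_p(\varphi)\subset I$. Their degrees are less than $a_q-b_1$, so $\alpha=0$ by (2).

This proves that $\Delta$ equals (3). In the exceptional case, (3) gives $\Delta=37$.

### Part (b)

By (8), Theorem 2 applies whenever $\dim X\ge\varepsilon+1$. Only the case $p=q$, $\dim X=2$ remains. There $n+1=r^2+3$, and (9) and Proposition 6 give
$$h^0(\mathcal N_X)-\dim W=\dim(R/J)_\nu,\qquad\nu=rd-r^2-3. \tag{11}$$
If this number is zero, then $dh_\varphi$ is onto, and we conclude as in Theorem 2. By Proposition 7, it is zero if $(r-1)(d-r+1)>4$. The cases left are
$$(r,d)=(2,3),\ (2,4),\ (2,5),\ (3,4).$$

In these cases all entries have positive degree. Indeed, if $a_1\le b_t$, then (H) gives $t\ge r+2$ and $b_t>b_{r+1}$. This would imply
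$$d\ge t+\sum_j\big(b_{\min(j+r,t)}-b_j\big)=t+\sum_{i=1}^r(b_t-b_i)\ge2r+2,$$
which is false in all four cases.

For $(2,3)$ we have $\nu=-1$, so (11) is zero. For $(2,5)$ it is zero by Lemma 9.

For $(2,4)$ we have $\nu=1$. Either $t=3$ with column degrees $1,1,2$, up to transposition, or $t=4$ and the matrix is linear. Then $\dim(R/J)_1$ is $1$ or $7$, respectively. For $(3,4)$ the matrix is linear of size 4 and $\nu=0$, so (11) equals $1$.

In these three cases $\operatorname{Tor}_1^S(S/\mathfrak J,R)_\nu=0$. In the first, this is because the six linear entries are independent. In the other two, the generators of $\mathfrak J$ have degree greater than $\nu$. Proposition 6 gives
$$H^1(X,\mathcal N_X)=H^2_{\mathfrak m}(\overline N)_0=0.$$
Since $J$ is $\mathfrak m$-primary, $X$ is a local complete intersection. So the Hilbert scheme is smooth at $X$, and (11) is the codimension of $W$.

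### Part (c)

The equality follows from (9) and Proposition 6. It remains to prove the bound (4), where $r=2$, $n=5$ and $s=t-2$.

Let $E_\bullet$ be the minimal multigraded resolution of $S/\mathfrak J$. It is self-dual of length 9, and $E_9$ has the multidegree of $(\det x)^3$. The homology of $E_\bullet\otimes R$ has finite length, so local duality gives
$$\big(H_1(E_\bullet\otimes R)_{2d-6}\big)^*\cong H_2(E_\bullet\otimes R)_d.$$

By semicontinuity, we may bound the right side after setting the last column of $\varphi$ equal to zero. The proof of Lemma 5, applied to the remaining $t\times(t-1)$ matrix, shows that $J$ still has height 6. So the homology still has finite length. The complex now splits as $\bigoplus_kE^{(k)}$, where $k$ is the degree of a basis element in the variables of the last column.

By Lascoux's resolution [W, Ch. 6], the generators of $E_2$ form the representation
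$$\big(S_{(2,1^{s-1})}F\otimes\textstyle\bigwedge^{s+1}G^*\big)\oplus\big(\bigwedge^{s+1}F\otimes S_{(2,1^{s-1})}G^*\big).$$
Thus $0\le k\le i$ on $E_i$ for $i\le2$. Self-duality exchanges $(i,k)$ with $(9-i,3-k)$. Hence $E^{(0)}$ lies in homological degrees $0,\dots,6$, and $E^{(1)}$ lies in degrees $1,\dots,7$. As $\operatorname{depth}R=6$, the acyclicity lemma gives $H_2(E^{(0)})=H_2(E^{(1)})=0$.

So $H_2$ is a subquotient of $E_2^{(2)}$. A basis element of $E_2^{(2)}$ uses the last column twice, omits two other columns $j<l<t$, and omits one row $i$. Each such weight occurs once, and it has degree $d+a_t+b_i-a_j-a_l$. Therefore $\dim(E_2^{(2)})_d$ equals (4). ∎

**Example.** The last example of [KM1] leaves open the codimension of $W$ for $3\times3$ matrices on $\mathbb P^5$ with column degrees $1,2,3$, and expects the value 3. By Theorem 1(c), $h^0(\mathcal N_X)-\dim W$ is the dimension of the first Koszul homology of the nine entries in degree 6.

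Modulo the three linear forms and the three quadrics, we get a complete intersection $\overline R$ with Hilbert function $1,3,3,1$. The homology in question is the cokernel of the skew-symmetric map $\overline R_0^{\,3}\to\overline R_3^{\,3}$ given by the three cubics. This map has rank two. Hence $h^0(\mathcal N_X)=\dim W+1$, so the codimension is at most 1.

## References

[AKOPP] K. Adiprasito, E. Katz, R. Oba, S. Papadakis, V. Petrotou, *Frobenius identities for the volume map on Cohen–Macaulay rings*, arXiv:2605.02479.

[BH] W. Bruns, J. Herzog, *On the computation of a-invariants*, Manuscripta Math. 77 (1992).

[BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.

[DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).

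[E] G. Ellingsrud, *Sur le schéma de Hilbert des variétés de codimension 2 dans $\mathbb P^e$ à cône de Cohen–Macaulay*, Ann. Sci. École Norm. Sup. 8 (1975).

[F] R. Fedder, *F-purity and rational singularity*, Trans. Amer. Math. Soc. 278 (1983).

[FF] D. Faenzi, M. L. Fania, *On the Hilbert scheme of varieties defined by maximal minors*, arXiv:1012.4692.

[K] J. O. Kleppe, *Deformations of modules of maximal grade and the Hilbert scheme at determinantal schemes*, arXiv:1012.1976.

[KM1] J. O. Kleppe, R. M. Miró-Roig, *Ideals generated by submaximal minors*, arXiv:0805.0545.

[KM2] J. O. Kleppe, R. M. Miró-Roig, *Deformation and Unobstructedness of Determinantal Schemes*, Mem. Amer. Math. Soc. (2023), arXiv:2007.12119.

[NG] *Standard graded nearly Gorenstein Ehrhart rings have unimodal h-vectors*, arXiv:2611.31151.

[PP] S. Papadakis, V. Petrotou, *The characteristic 2 anisotropicity of simplicial spheres*, arXiv:2012.09815.

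[S] B. Sturmfels, *Gröbner bases and Stanley decompositions of determinantal rings*, Math. Z. 205 (1990).

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
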